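\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LGM}{\mathsf{LGM}}
\newcommand{\fG}{f_{\mathrm{Gram}}}
\newcommand{\fev}{f_{\mathrm{event}}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\diag}{\operatorname{diag}}

\title{Adaptivity Is Nearly Free for Private Linear Queries\\ under Continual Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

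\begin{abstract}
A continual mechanism serves a stream of dataset updates and queries, each of which may depend on its earlier answers. Concurrent composition theorems control privacy in this model but say nothing about accuracy, and standard mechanisms can lose a factor of about $\sqrt k$ in accuracy when their $k$ queries are adaptive. We show that this loss is avoidable for every class of linear queries on large datasets. Suppose that some mechanism answers $k$ online queries on a static dataset of arbitrary size with error $\alpha$, and is private and accurate only for query sequences fixed in advance. Then there is an approximately differentially private continual mechanism with error $\alpha\cdot\mathrm{polylog}(k)$ against an adversary who adaptively interleaves $k$ queries with any number of insertions and deletions. The overhead does not depend on the data universe, the dimension, or the query class. This answers the large-dataset case of a question of Bun, Steinke, and Ullman.

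The proof rests on a new variant of the Gaussian mechanism that remains accurate when its covariance matrix is chosen adaptively. The same tool upgrades every mechanism with data-independent noise, for an arbitrary statistic and neighbor relation. As an application, we answer adaptive inner-product and kernel density queries on fully dynamic data, in polynomial time and with dimension-free polylogarithmic error.
\end{abstract}

\section{Introduction}\label{sec:intro}

Differential privacy (DP)~\cite{DMNS} is often needed in systems that answer questions about a changing dataset over a long period~\cite{DNPR,CSS}. The users of such a system see its answers before they choose their next inputs. Henzinger, Safavi, and Vadhan~\cite{HSV} model this with \emph{continual mechanisms}, whose adversary interleaves updates and queries adaptively. They prove composition theorems that make privacy proofs in this model modular. We ask how much accuracy must be given up in order to work in their model.

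\medskip\noindent\textbf{Accuracy under Adaptivity.}
Let the dataset consist of unit vectors in $\R^d$ with sum $\theta$, and let each query ask for $\langle q,\theta\rangle$ with $\|q\|\le 1$. The Gaussian mechanism answers from one noisy copy $\theta+z$, where $z\sim N(0,\sigma^2I)$. On $k\le d$ fixed queries its error is $O(\sigma\sqrt{\log k})$. Now consider an adversary who supplied the data and therefore knows $\theta$. It asks for $k-1$ coordinates, reads off their noise, and then asks for the unit vector pointing along that noise. The last answer is wrong by about $\sigma\sqrt k$, although privacy is intact.

This matters even without a malicious user. As observed in~\cite{HSV}, a mechanism assembled from several components may feed them adaptive inputs when its own input is fixed.

The generic repairs lose polynomial factors. A union bound over a net gives error $\tilde O(\sqrt d)$. Privately aggregating about $\sqrt k$ independent copies, as in~\cite{HKMMS}, gives $\tilde O(k^{1/4})$. Private multiplicative weights~\cite{HR} pays a power of the logarithm of the universe size, which here is a power of $d$.

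\medskip\noindent\textbf{Oblivious versus Adaptive Adversaries.}
Bun, Steinke, and Ullman~\cite{BSU} distinguish \emph{offline} queries, \emph{online} queries that are fixed in advance but revealed one at a time, and \emph{adaptive} queries. They separate the last two models using search queries, and ask whether these two models are equivalent for statistical queries. Jain et al.~\cite{JRSS} raise a similar question for continual observation. There, separations are now known for a search problem~\cite{BGW} and a selection problem~\cite{LWY}. In the positive direction, Denisov et al.~\cite{DMRST} show that pure DP mechanisms and Gaussian matrix mechanisms keep their \emph{privacy} under adaptivity.

For linear queries, Nikolov, Tang, and Ullman~\cite{NTU} give an online mechanism that competes with the best offline factorization mechanism. Their error bound holds for non-adaptive queries and loses factors polylogarithmic in the universe size. The work closest to ours is that of Nikolov and Tang~\cite{NT}, who pursue the same offline benchmark for adaptive queries. We do not use their results and have not compared the techniques in detail. Our benchmark is the best \emph{oblivious online} mechanism. It isolates the cost of adaptivity and allows a bound with no dependence on the universe, which the offline benchmark does not (Remark~\ref{rem:offline}).

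\medskip\noindent\textbf{Our contributions.}

\noindent\textbf{(A)} For every class of linear queries on large datasets, we show that static oblivious mechanisms and continual adaptive mechanisms have the same optimal error up to polylogarithmic factors (Theorem~\ref{thm:main}). One factorization norm characterizes this error (Corollary~\ref{cor:char}).

\noindent\textbf{(B)} We construct the \emph{layered Gaussian mechanism}. It matches the noise level of the Gaussian mechanism up to polylogarithmic factors when both the data and the covariance matrix are chosen adaptively (Theorem~\ref{thm:core}).

\noindent\textbf{(C)} We show that every mechanism with data-independent noise can be made private and accurate against adaptive adversaries. The statistic need not be linear, and the neighbor relation is arbitrary (Theorem~\ref{thm:additive}).

\noindent\textbf{(D)} We obtain dimension-free polylogarithmic error for adaptive inner-product and kernel density queries under insertions and deletions (Corollary~\ref{cor:kernel} and Table~\ref{tab:summary}).

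\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Method & Oblivious queries & Adaptive queries\\ \hline
Independent noise per query & $\tilde O(\sqrt k)$ & $\tilde O(\sqrt k)$\\
One noisy copy of $\theta$ & polylog & $\tilde O(\min\{\sqrt d,\sqrt k\})$\\
Aggregated copies, as in \cite{HKMMS} & $\tilde O(k^{1/4})$ & $\tilde O(k^{1/4})$\\
Corollary~\ref{cor:kernel} & polylog & polylog\\ \hline
\end{tabular}
\caption{Error for $k$ inner-product queries in $\R^d$ at constant $\eps$. Here ``polylog'' refers to $k/(\beta\delta)$, where $\beta$ is the failure probability.}\label{tab:summary}
\end{table}

\paragraph{An Equivalence for Linear Queries.}
Our main result reduces the model of~\cite{HSV} to the static oblivious one.

\begin{theorem}[informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Let $\cQ$ be a class of linear queries, let $\eps_0\le1$, and let $\delta_0\le\eps_0/50$. Suppose that an online mechanism for static datasets is $(\eps_0,\delta_0)$-DP on every fixed sequence of $k$ queries from $\cQ$, and answers it with error $\alpha$ with probability $2/3$ on every dataset. Then for all $\eps\le1$ and $\beta,\delta\le 1/2$, there is a continual mechanism that is $(\eps,\delta)$-DP against adaptive adversaries and, with probability $1-\beta$, has error
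\[
O\Big(\alpha\cdot\frac{\eps_0}{\eps}\cdot\log^{7/2}\frac{k}{\beta\delta}\Big)
\]
on $k$ adaptive queries interleaved with any number of adaptive insertions and deletions.
\end{theorem}

Some polylogarithmic factor is necessary. A class with a single query has static error $O(1/\eps)$, while its continual version is continual counting~\cite{DNPR,BDL,HL}.

The theorem has three limits. First, it assumes an error bound that holds on large datasets, so it does not address the question of~\cite{BSU} for mechanisms that are accurate only on small ones. Second, the resulting mechanism satisfies approximate DP, even if the given one satisfies pure DP. Third, the reduction is existential: it produces a family of matrices, and the mechanism runs in polynomial time once those matrices are available.

\paragraph{The Layered Gaussian Mechanism.}
We keep nested subspaces $H_1\supseteq H_2\supseteq\cdots$, where $H_1$ is spanned by the queries so far. Each has its own noisy copy of the data. Layer $\ell$ is responsible for the component of a query that lies in $H_\ell$ and is orthogonal to $H_{\ell+1}$. It privately tests whether its copy is accurate in that direction. If the copy is not, the direction is added to $H_{\ell+1}$ and measured there with fresh noise.

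The directions added to one layer are orthonormal, so Bessel's inequality applies to them in two ways. Applied to the \emph{noise}, it shows that each layer has at most half the dimension of the previous one. Hence $O(\log k)$ layers suffice. Applied to the \emph{difference between neighboring inputs}, it shows that all the tests of a layer together cost about as much privacy as one test. This is so even though a layer may reject polynomially many directions.

Several ingredients are borrowed. Testing an estimate and paying only when it fails comes from the sparse vector technique and private multiplicative weights~\cite{DNRRV,HR}. Charging failures separately for each pair of neighbors follows~\cite{KMS,CL}, and our supermartingale argument is in the style of~\cite{FZ}. A recursion of estimators and correctors appears in adversarially robust streaming~\cite{GLWYZ}.

\paragraph{From Arbitrary Mechanisms to Covariance Matrices.}
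We run the given oblivious mechanism on a random dataset and take the second-moment matrix of its truncated errors. Privacy forces this matrix to dominate the contribution of every individual. This is an online version of arguments in~\cite{BDKT,ENU}. The point for us is that the matrix is deterministic and grows by one row per query, so it can be supplied to the layered mechanism. Updates are then handled by an entrywise product with the matrix of the binary tree mechanism~\cite{DNPR,CSS}.

\medskip
Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:lgm} analyzes the layered Gaussian mechanism. Section~\ref{sec:gram} extracts covariance matrices from oblivious mechanisms. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:app} gives the application.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$, $0<\eps\le1$, and $0<\beta,\delta\le1/2$. We write
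\[
L=\lfloor\log_2k\rfloor+1,\qquad \Lambda=\ln\frac{k}{\beta\delta}.
\]
The privacy parameters of a given oblivious mechanism are denoted $(\eps_0,\delta_0)$. We always assume $0<\eps_0\le1$ and $0\le\delta_0\le\eps_0/50$. For a symmetric matrix $G$, the relation $aa^\top\preceq G$ means that $(w\cdot a)^2\le w^\top Gw$ for all $w$.

\subsection{Continual Mechanisms}

Random variables $Y,Y'$ are \emph{$(\eps,\delta)$-indistinguishable} if $\Pr[Y\in S]\le e^\eps\Pr[Y'\in S]+\delta$ for all measurable $S$, and likewise with $Y$ and $Y'$ exchanged.

A \emph{continual mechanism (CM)} is a randomized stateful algorithm that answers each message before receiving the next. A \emph{verification function} $f$ accepts or rejects finite sequences of message pairs. We call a sequence \emph{$f$-valid} if $f$ accepts all of its prefixes.

\begin{definition}[DP for CMs~\cite{HSV}]
In the privacy game with bit $b$, an adversary repeatedly sends a pair $(m^0_t,m^1_t)$. If the sequence of pairs stops being $f$-valid, the game ends. Otherwise the mechanism receives $m^b_t$ and the adversary sees the answer. The mechanism is \emph{$(\eps,\delta)$-DP w.r.t.\ $f$ against adaptive adversaries} if every adversary's views for $b=0$ and $b=1$ are $(\eps,\delta)$-indistinguishable. It is so \emph{against oblivious adversaries} if this holds for adversaries that fix all pairs in advance.
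\end{definition}

In statements about accuracy, an adaptive adversary sends single messages. It knows the data and all earlier answers, but not the mechanism's coins.

We need one form of group privacy. Let $m=\lfloor1/\eps_0\rfloor$, so that $m\ge1/(2\eps_0)$. If consecutive members of $Y_0,\dots,Y_m$ are $(\eps_0,\delta_0)$-indistinguishable, then
\begin{equation}\label{eq:group}
\Pr[Y_m\in S]\ \ge\ e^{-m\eps_0}\Pr[Y_0\in S]-m\delta_0\ \ge\ e^{-1}\Pr[Y_0\in S]-\tfrac1{50}.
\end{equation}

\subsection{Linear Queries}

Let $\cX$ be a nonempty universe and $\cQ$ a class of functions $q:\cX\to\R$. We take both to be countable, only to avoid questions of measurability. A dataset is a finitely supported function $h:\cX\to\mathbb{Z}_{\ge0}$, and $q(h)=\sum_xh(x)q(x)$. For a sequence $q_{1:t}=(q_1,\dots,q_t)$, write
\[
a_x=(q_1(x),\dots,q_t(x)).
\]

\begin{definition}[Static oblivious solution]\label{def:obl}
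Let $\alpha$ be a positive function of query sequences. An \emph{$(\eps_0,\delta_0,\alpha)$ static oblivious solution} for $\cQ$ is a mechanism that holds a dataset and answers queries one at a time, such that for every fixed sequence $q_{1:t}$ with $t\le k$:
\begin{enumerate}
\item its answer vectors on two datasets that differ in one copy of one element are $(\eps_0,\delta_0)$-indistinguishable; and
\item on every dataset $h$, with probability at least $2/3$, its answers satisfy $|y_s-q_s(h)|\le\alpha(q_{1:s})$ for all $s\le t$.
\end{enumerate}
\end{definition}

In the continual problem the dataset starts empty. A message is either a query or an \emph{update}, which inserts an element, deletes an element, or does nothing. Updates receive a fixed acknowledgment, and queries refer to the current dataset. The verification function $\fev$ accepts a sequence of pairs if it contains at most $k$ queries and every pair consists of two equal messages, except for at most one pair of updates.

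\section{The Layered Gaussian Mechanism}\label{sec:lgm}

\subsection{Definition}

The $t$-th message to the mechanism $\LGM$ is a pair $(g_t,v_t)\in\R^t\times\R$. The number $v_t$ is the private value to be released. The vector $g_t$ is the last row of a symmetric matrix $G_t$ whose leading $(t-1)\times(t-1)$ block is $G_{t-1}$. We write $G_{tt}$ for the last entry of $g_t$. A sequence of $t$ messages is \emph{well formed} if $t\le k$ and $G_t$ is positive definite.

\begin{definition}[$\fG$]
The function $\fG$ accepts a sequence $\big((g_s,v^0_s),(g_s,v^1_s)\big)_{s\le t}$ if both message sequences are well formed and $d=(v^0_s-v^1_s)_{s\le t}$ satisfies $dd^\top\preceq G_t$. It rejects everything else.
\end{definition}

This is the usual sensitivity condition for adding Gaussian noise with covariance proportional to $G_t$. Such noise has size proportional to $\sqrt{G_{tt}}$ in coordinate $t$.

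Let $V_t$ be $\R^t$ with the inner product $\langle w,w'\rangle=w^\top G_tw'$. Padding with a zero embeds $V_{t-1}$ isometrically in $V_t$. In this section all norms and projections refer to this inner product. The $t$-th standard basis vector $e_t$ has norm $\sqrt{G_{tt}}$. Define the linear function $v(w)=\sum_sw_sv_s$, so that $v(e_t)=v_t$.

Let $\sig(z)=e^z/(1+e^z)$, and set
\[
\lambda=\ln\frac{8kL}{\beta}\ge4,\qquad
\sigma=\frac8\eps\sqrt{\ln(1/\delta)\,\big(L+\ln(1/\delta)\big)},\qquad
K=3\lambda\sigma\sqrt L=O(\Lambda^{5/2}/\eps).
\]
The mechanism keeps lists $B_1,\dots,B_{L+1}$, initially empty. We write $H_\ell$ for the span of $B_\ell$ and $\Pi_\ell$ for the orthogonal projection onto $H_\ell$. For $\ell\le L$ it stores a value $\tilde v_\ell(u)$ for each $u\in B_\ell$, and extends $\tilde v_\ell$ linearly to $H_\ell$. Algorithm~\ref{alg:lgm} gives the details.

\begin{algorithm}[ht]
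\caption{The layered Gaussian mechanism $\LGM$}\label{alg:lgm}
\begin{algorithmic}
\Procedure{Insert}{$\ell,u$}
\State append $u$ to $B_\ell$; \textbf{if} $\ell=L+1$ \textbf{then} halt the mechanism
\State $\tilde v_\ell(u)\gets v(u)+\sigma z$ for a fresh $z\sim N(0,1)$ \Comment{a \emph{measurement}}
\EndProcedure
\Procedure{Answer}{$g_t,v_t$}
\State $w\gets e_t-\Pi_1e_t$; \Call{Insert}{$1,w/\|w\|$}
\State $r\gets e_t$
\For{$\ell=1,\dots,L$}
\State $w\gets r-\Pi_{\ell+1}r$; \ $w_\ell\gets0$
\If{$w\ne0$}
\State $u\gets w/\|w\|$
\State declare a \emph{hit} with probability $\sig\big(|\tilde v_\ell(u)-v(u)|/\sigma-2\lambda\big)$ \Comment{a \emph{test}}
\If{hit}
\State \Call{Insert}{$\ell+1,u$}
\Else
\State $w_\ell\gets w$; \ $r\gets r-w$
\EndIf
\EndIf
\EndFor
\State \Return $y_t=\sum_{\ell=1}^L\tilde v_\ell(w_\ell)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:core}
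$\LGM$ is $(\eps,\delta)$-DP w.r.t.\ $\fG$ against adaptive adversaries. For every adaptive adversary that sends well-formed messages, with probability at least $1-\beta$ the mechanism does not halt and
\[
|y_t-v_t|\le K\sqrt{G_{tt}}\qquad\text{for all }t.
\]
Round $t$ takes $O(Lt^2)$ arithmetic operations and $O(L)$ random samples.
\end{theorem}

The running time holds because each projection needs one product with $G_t$ and at most $t$ dot products. We prove accuracy and privacy in the next two subsections, using the following invariants.

\begin{lemma}\label{lem:inv}
At all times, each list $B_\ell$ is orthonormal and $H_{\ell+1}\subseteq H_\ell$. In a round $t$ that does not halt, the vectors $w_\ell\in H_\ell$ are pairwise orthogonal and sum to $e_t$.
\end{lemma}

\begin{proof}
Before round $t$ we have $H_1=V_{t-1}$, so the first insertion is well defined and makes $H_1=V_t$. Suppose $r\in H_\ell$ when iteration $\ell$ begins, as it is for $\ell=1$. Then $w$ lies in $H_\ell$ and is orthogonal to $H_{\ell+1}$. Inserting $u$ therefore preserves orthonormality and nesting.

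Whether or not there is a hit, the iteration ends with $r\in H_{\ell+1}$ and $w_\ell\perp H_{\ell+1}$. The space $H_{\ell+1}$ does not change again in this round and contains all later vectors $w_{\ell'}$. This gives orthogonality. If the mechanism has not halted, then finally $r\in H_{L+1}=\{0\}$, so $\sum_\ell w_\ell=e_t$.
\end{proof}

\subsection{Accuracy}

There are at most $kL$ measurements and $kL$ tests. Call an execution \emph{good} if:
\begin{enumerate}
\item every measurement has $z^2\le2\lambda$;
\item every test that is a hit has $|\tilde v_\ell(u)-v(u)|\ge\lambda\sigma$; and
\item every test that is not a hit has $|\tilde v_\ell(u)-v(u)|\le3\lambda\sigma$.
\end{enumerate}
Given the past, a measurement violates these conditions with probability at most $2e^{-\lambda}$, and a test with probability at most $\sig(-\lambda)\le e^{-\lambda}$. So the execution is good except with probability at most $3kLe^{-\lambda}\le\beta$.

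Fix a good execution, and let $n_\ell$ be the final length of $B_\ell$. For $\ell\le L$, the function $\tilde v_\ell-v$ has absolute value at most $\sigma\sqrt{2\lambda}$ on each vector of the orthonormal basis $B_\ell$. Its squared norm as a linear function on $H_\ell$ is therefore at most $2\lambda\sigma^2n_\ell$.

Every $u\in B_{\ell+1}$ was inserted after a hit, and its value $\tilde v_\ell(u)$ is unaffected by later insertions. Since $B_{\ell+1}$ is an orthonormal subset of $H_\ell$, Bessel's inequality gives
\[
n_{\ell+1}\lambda^2\sigma^2\ \le\ \sum_{u\in B_{\ell+1}}\big(\tilde v_\ell(u)-v(u)\big)^2\ \le\ 2\lambda\sigma^2n_\ell .
\]
As $\lambda\ge4$, we get $n_{\ell+1}\le n_\ell/2$. Hence $n_{L+1}\le k/2^L<1$, and the mechanism does not halt.

Each nonzero $w_\ell$ is a multiple of a direction whose test was not a hit. By Lemma~\ref{lem:inv} and the Cauchy--Schwarz inequality,
\[
|y_t-v_t|=\Big|\sum_{\ell=1}^L(\tilde v_\ell-v)(w_\ell)\Big|
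\le3\lambda\sigma\sum_{\ell=1}^L\|w_\ell\|
\le3\lambda\sigma\sqrt L\,\|e_t\|=K\sqrt{G_{tt}} .
\]
This proves the accuracy claim of Theorem~\ref{thm:core}. \qed

\subsection{Privacy}

The next lemma lets us charge the whole cost of a test to the outcome in which it is a hit.

\begin{lemma}\label{lem:coin}
Let $\kappa\ge1$, $|\eta|\le1/(4\kappa)$, and $c\ge3\kappa^2\eta^2$. Let $P$ and $P'$ be the distributions on $\{0,1\}$ with means $\sig(z)$ and $\sig(z-\eta)$. Then
\[
\E_{X\sim P}\Big[\big(P(X)/P'(X)\big)^\kappa\,e^{-cX}\Big]\le1 .
\]
\end{lemma}

\begin{proof}
Let $p=\sig(z)$. Then $P(X)/P'(X)=e^{\eta X}\big(1+p(e^{-\eta}-1)\big)$. The expectation therefore equals
\[
\big(1+p(e^{\kappa\eta-c}-1)\big)\big(1+p(e^{-\eta}-1)\big)^\kappa
\ \le\ \exp\Big(p\big[e^{\kappa\eta-c}-1-\kappa(1-e^{-\eta})\big]\Big).
\]
It suffices to show that $e^{\kappa\eta-c}\le1+\kappa(1-e^{-\eta})$. Put $x=\kappa(\eta-\eta^2)$. Since $|\eta|\le1/4$, we have $\kappa(1-e^{-\eta})\ge x$ and $|x|\le\frac54\kappa|\eta|<\frac12$. Thus
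\[
\ln(1+x)\ \ge\ x-x^2\ \ge\ \kappa\eta-\kappa\eta^2-\tfrac{25}{16}\kappa^2\eta^2\ \ge\ \kappa\eta-c. \qedhere
\]
\end{proof}

We now prove the privacy claim of Theorem~\ref{thm:core}. By conditioning on its coins, we may assume that the adversary is deterministic. Let the \emph{record} of an execution list, in order, the value of every measurement and the outcome of every test. The record determines the lists $B_\ell$, the functions $\tilde v_\ell$, the answers, and hence the adversary's messages. It does so in the same way for both values of the secret bit. It is therefore enough to compare the distributions $P_0$ and $P_1$ of the record.

Let $\Delta=v^0-v^1$, a linear function that is extended by one coordinate in each round. Validity says that $|\Delta(w)|\le\|w\|$ for all $w\in V_t$. By Bessel's inequality, in every execution,
\begin{equation}\label{eq:bessel}
\sum_{u\in B_\ell}\Delta(u)^2\le1\qquad\text{for each }\ell\le L+1 .
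\end{equation}

Put $\kappa=2\ln(1/\delta)/\eps\ge1$. Our choice of $\sigma$ gives $\sigma\ge4\kappa$ and $\sigma^2\ge8L\kappa/\eps$. We assign a charge to each entry of the record:
\begin{itemize}
\item a measurement of $u$ is charged $\kappa^2\Delta(u)^2/\sigma^2$;
\item a test of $u$ is charged $3\kappa^2\Delta(u)^2/\sigma^2$ if it is a hit, and $0$ otherwise.
\end{itemize}
Let $\rho$ be the conditional likelihood ratio of an entry, $P_0$ over $P_1$, given the earlier entries. We claim that
\begin{equation}\label{eq:step}
\E_{P_0}\big[\rho^\kappa e^{-\mathrm{charge}}\bigm|\text{earlier entries}\big]\le1 .
\end{equation}
For a measurement, the two conditional distributions are Gaussians with variance $\sigma^2$ whose means differ by $\Delta(u)$. So the conditional expectation of $\rho^\kappa$ is $\exp\big(\kappa(\kappa+1)\Delta(u)^2/(2\sigma^2)\big)$, and \eqref{eq:step} follows from $\kappa\ge1$. For a test, the value $\tilde v_\ell(u)$ is fixed by the earlier entries. The two arguments of $\sig$ thus differ by some $\eta$ with $|\eta|\le|\Delta(u)|/\sigma\le1/(4\kappa)$, and Lemma~\ref{lem:coin} gives \eqref{eq:step}.

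The record has at most $2kL$ entries. Iterating \eqref{eq:step} shows that its likelihood ratio $R$ satisfies $\E_{P_0}[R^\kappa e^{-\mathrm{total\ charge}}]\le1$. The measured vectors are those in $B_1,\dots,B_L$, and the vectors that were hits are those in $B_2,\dots,B_{L+1}$. By \eqref{eq:bessel}, the total charge is always at most
\[
4L\kappa^2/\sigma^2\le\kappa\eps/2 .
\]
Markov's inequality now gives $P_0[R>e^\eps]\le e^{\kappa\eps/2-\kappa\eps}=\delta$. Hence $P_0(S)\le e^\eps P_1(S)+\delta$ for every measurable $S$. The same argument applies with the two bits exchanged. \qed

\begin{remark}[Using $\LGM$ as a sub-mechanism]\label{rem:wrap}
Consider a CM that computes the messages $(g_t,v_t)$ deterministically from its inputs, forwards the answers of $\LGM$, and otherwise sends only fixed acknowledgments. Suppose that on every $f$-valid sequence of pairs, the two input streams call $\LGM$ at the same steps and produce an $\fG$-valid sequence. Then this CM is $(\eps,\delta)$-DP w.r.t.\ $f$ against adaptive adversaries. Indeed, an adversary knows both input streams, so it can compute both message sequences itself and play against $\LGM$ directly. This is a simple instance of the modular design of~\cite{HSV}.
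\end{remark}

\section{From Oblivious Mechanisms to Gram Matrices}\label{sec:gram}

We first show that a small random vector can hide a shift only if its truncated second moments dominate that shift.

\begin{lemma}\label{lem:shift}
Let $\xi\in\R^t$ be a random vector such that, with probability at least $2/3$, $|\xi_s|\le\alpha_s$ for all $s$. Define $\bar\xi_s=\xi_s\mathbf{1}[|\xi_s|\le\alpha_s]$ and $\Sigma=\E[\bar\xi\bar\xi^\top]$. Suppose that $a\in\R^t$ satisfies, for both signs and all measurable $S$,
\[
\Pr[\xi\in S\pm a]\ \ge\ e^{-1}\Pr[\xi\in S]-\tfrac1{25}.
\]
Then $aa^\top\preceq100\,\Sigma$.
\end{lemma}

\begin{proof}
Fix $w$, let $\tau=\sqrt{w^\top\Sigma w}$, and let $S=\{\zeta:|w\cdot\zeta|\le5\tau\}$. Markov's inequality gives $\Pr[\bar\xi\notin S]\le1/25$. Since $\xi=\bar\xi$ with probability at least $2/3$, we get $\Pr[\xi\in S]\ge47/75$. If $|w\cdot a|>10\tau$, then $S$, $S+a$, and $S-a$ are pairwise disjoint. Their total probability would be at least $\frac{47}{75}(1+\frac2e)-\frac2{25}>1$, which is impossible.
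\end{proof}

\subsection{Mechanisms with Data-Independent Noise}

Suppose each message $m_t$ has a public part $p_t$, taken from a countable set. Let $F$ be any real-valued function of message sequences. Let $f$ be any verification function that accepts only sequences of at most $k$ pairs, each with equal public parts. A CM for $F$ has \emph{data-independent noise} if, on every fixed sequence $m_{1:t}$, the distribution of its error vector $\xi=(y_s-F(m_{1:s}))_{s\le t}$ depends only on $p_{1:t}$. The binary tree mechanism and online matrix mechanisms~\cite{DMRST,NTU} are of this kind. The noise need not be Gaussian.

\begin{theorem}\label{thm:additive}
Let $\cM$ be a CM for $F$ with data-independent noise that is $(\eps_0,\delta_0)$-DP w.r.t.\ $f$ against oblivious adversaries. Let $\alpha$ be a positive function. Suppose that on every fixed sequence of at most $k$ messages, with probability at least $2/3$, $|\xi_s|\le\alpha(p_{1:s})$ for all $s$.

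Then there is a CM for $F$ that is $(\eps,\delta)$-DP w.r.t.\ $f$ against adaptive adversaries. Against every adaptive adversary, with probability at least $1-\beta$, its error at each step $t\le k$ is at most
\[
21K\eps_0\,\alpha(p_{1:t})=O\big((\eps_0/\eps)\,\Lambda^{5/2}\,\alpha(p_{1:t})\big).
\]
\end{theorem}

\begin{proof}
Let $\Sigma(p_{1:t})$ be the matrix of Lemma~\ref{lem:shift} for the error vector of $\cM$, with $\alpha_s=\alpha(p_{1:s})$. Because $\cM$ is online, $\Sigma(p_{1:t-1})$ is the leading block of $\Sigma(p_{1:t})$. Send $\LGM$ the values $v_t=F(m_{1:t})$ and the rows of
\[
G_t=400\eps_0^2\,\Sigma(p_{1:t})+\eps_0^2\diag(\alpha_1^2,\dots,\alpha_t^2).
\]
This matrix is positive definite and has $G_{tt}\le401\eps_0^2\alpha_t^2$. Accuracy follows from Theorem~\ref{thm:core}.

For privacy, take an $f$-valid sequence of pairs and let $d=v^0-v^1$ be the difference of the two vectors of true answers. Oblivious privacy says that $\xi+v^0$ and $\xi+v^1$ are $(\eps_0,\delta_0)$-indistinguishable. Translating both, the same holds for $\xi+jd$ and $\xi+(j+1)d$, for every integer $j$. By \eqref{eq:group}, Lemma~\ref{lem:shift} applies to $a=md$. Hence
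\[
dd^\top\preceq\frac{100}{m^2}\Sigma\preceq400\eps_0^2\Sigma\preceq G_t,
\]
and Remark~\ref{rem:wrap} completes the proof.
\end{proof}

\subsection{Arbitrary Mechanisms for Linear Queries}

For linear queries, no assumption on the noise is needed.

\begin{definition}[Online Gram bound]
An \emph{online Gram bound} for $\cQ$ assigns a symmetric $t\times t$ matrix $\Gamma(q_{1:t})$ to every query sequence of length $t\le k$, such that:
\begin{enumerate}
\item $\Gamma(q_{1:t-1})$ is the leading block of $\Gamma(q_{1:t})$; and
\item $a_xa_x^\top\preceq\Gamma(q_{1:t})$ for every $x\in\cX$.
\end{enumerate}
We define $\gamma^{\mathrm{on}}_k(\cQ)$ as the infimum, over online Gram bounds, of the supremum of $\sqrt{\Gamma(q_{1:t})_{tt}}$ over all query sequences.
\end{definition}

Without the first condition, this would be the largest $\gamma_2$ factorization norm of a matrix formed by $k$ queries. The first condition asks that the factorization be built online, as in~\cite{NTU}.

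\begin{proposition}\label{prop:extract}
If $\cQ$ has an $(\eps_0,\delta_0,\alpha)$ static oblivious solution, then it has an online Gram bound with $\sqrt{\Gamma(q_{1:t})_{tt}}\le20\eps_0\,\alpha(q_{1:t})$ for all $q_{1:t}$.
\end{proposition}

\begin{proof}
Let $\cM$ be the solution, and first fix a finite set $\cX'\subseteq\cX$. Draw a dataset $h$ supported on $\cX'$ whose multiplicities are independent and uniform in $\{m,\dots,51m-1\}$, where $m=\lfloor1/\eps_0\rfloor$. For a query sequence $q_{1:t}$, let $\cM(h)$ be the vector of answers and $Ah$ the vector of true answers. Put $\xi=\cM(h)-Ah$, and let $\Sigma(q_{1:t})$ be the matrix of Lemma~\ref{lem:shift} with $\alpha_s=\alpha(q_{1:s})$. The distribution of $h$ does not depend on the queries and $\cM$ is online, so $\Sigma(q_{1:t-1})$ is the leading block of $\Sigma(q_{1:t})$.

Fix $x\in\cX'$ and a sign, and let $h'$ be $h$ with the multiplicity of $x$ changed by $\pm m$. Then $Ah'=Ah\pm ma_x$, and the distributions of $h$ and $h'$ are at total variation distance $1/50$. For every measurable $S$,
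\begin{align*}
\Pr[\xi\in S\mp ma_x]
&\ge\Pr[\cM(h')-Ah'\in S\mp ma_x]-\tfrac1{50}\\
&=\Pr[\cM(h')\in S+Ah]-\tfrac1{50}\\
&\ge e^{-1}\Pr[\xi\in S]-\tfrac1{25}.
\end{align*}
The last step applies \eqref{eq:group} conditionally on $h$. Lemma~\ref{lem:shift} gives $m^2a_xa_x^\top\preceq100\,\Sigma$. Thus $\Gamma=400\eps_0^2\,\Sigma$ has all the required properties for $x\in\cX'$.

If $\cX$ is infinite, do this for an increasing sequence of finite sets whose union is $\cX$. There are countably many matrix entries, and each is bounded independently of $\cX'$. A diagonal argument gives a subsequence along which all entries converge. The required properties are closed conditions, so they hold in the limit for every $x\in\cX$.
\end{proof}

\begin{remark}\label{rem:size}
The proof runs $\cM$ only on datasets supported on $\cX'$ with multiplicities at most $52m$, and $\cM$ may depend on $\cX'$. For a finite universe, it therefore suffices that Definition~\ref{def:obl} hold for datasets of size at most $52|\cX|/\eps_0$.
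\end{remark}

\section{Continual Mechanisms for Linear Queries}\label{sec:main}

We now show that a Gram bound for static data is enough to handle updates.

\begin{proposition}\label{prop:dynamic}
Let $\Gamma$ be an online Gram bound for $\cQ$, and let $\gamma_t>0$ be a function of $q_{1:t}$ with $\Gamma(q_{1:t})_{tt}\le\gamma_t^2$. There is a CM for $\cQ$ that is $(\eps,\delta)$-DP w.r.t.\ $\fev$ against adaptive adversaries and has the following guarantee. Against every adaptive adversary that makes at most $k$ queries and any number of updates, with probability at least $1-\beta$, the error on the $t$-th query is at most $3LK\gamma_t$ for all $t$.
\end{proposition}

\begin{proof}
We index time by queries. The binary expansion of $t$ partitions $\{1,\dots,t\}$ into a set $\mathcal I_t$ of at most $L$ dyadic intervals. Each index $s$ lies in at most $L$ dyadic subintervals of $\{1,\dots,k\}$. Define
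\[
C_{tt'}=L\,|\mathcal I_t\cap\mathcal I_{t'}|,\qquad c_s=(\mathbf1[t\ge s])_{t\le k}.
\]
For every $w\in\R^k$, the Cauchy--Schwarz inequality gives
\[
(w\cdot c_s)^2=\Big(\sum_{I\ni s}\ \sum_{t:\,I\in\mathcal I_t}w_t\Big)^2
\le L\sum_I\Big(\sum_{t:\,I\in\mathcal I_t}w_t\Big)^2=w^\top Cw .
\]
So $c_sc_s^\top\preceq C$, and $C_{tt}\le L^2$. Below, $C$ and $c_s$ are restricted to the first $t$ indices, and $\circ$ is the entrywise product.

The mechanism stores the current dataset. On the $t$-th query it sends $\LGM$ the true answer $v_t$ and the last row of
\[
G_t=4\,\Gamma(q_{1:t})\circ C+\diag(\gamma_1^2,\dots,\gamma_t^2).
\]
By the Schur product theorem, $G_t$ is positive definite. Also $G_{tt}\le(4L^2+1)\gamma_t^2\le(3L\gamma_t)^2$, so accuracy follows from Theorem~\ref{thm:core}.

For privacy, the Schur product theorem also gives, for all $x$ and $s$,
\[
\Gamma\circ C-(a_x\circ c_s)(a_x\circ c_s)^\top
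=(\Gamma-a_xa_x^\top)\circ C+(a_xa_x^\top)\circ(C-c_sc_s^\top)\succeq0 .
\]
Consider an $\fev$-valid sequence of pairs. The two streams have the same queries at the same steps, so they produce the same matrices. If no query follows the differing update, their true answers agree. Otherwise let $s$ be the index of the first such query. The difference $d$ of the true answers is then a sum of at most two vectors of the form $\pm a_x\circ c_s$. By the triangle inequality, $dd^\top\preceq4\,\Gamma\circ C\preceq G_t$. Remark~\ref{rem:wrap} completes the proof.
\end{proof}

If the dataset is static, the difference is $d=\pm a_x$. We can then use $G_t=\Gamma+\diag(\gamma_1^2,\dots,\gamma_t^2)$, and the error improves to $\sqrt2K\gamma_t$.

\begin{theorem}\label{thm:main}
Suppose $\cQ$ has an $(\eps_0,\delta_0,\alpha)$ static oblivious solution. Then there is a CM for $\cQ$ that is $(\eps,\delta)$-DP w.r.t.\ $\fev$ against adaptive adversaries and has the following guarantee. Against every adaptive adversary that makes at most $k$ queries and any number of insertions and deletions, with probability at least $1-\beta$, the error on the $t$-th query is at most
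\[
60LK\eps_0\,\alpha(q_{1:t})=O\Big(\frac{\eps_0}{\eps}\,\Lambda^{7/2}\,\alpha(q_{1:t})\Big)\qquad\text{for all }t.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:dynamic} to the Gram bound from Proposition~\ref{prop:extract}, with $\gamma_t=20\eps_0\,\alpha(q_{1:t})$.
\end{proof}

The guarantee holds query by query. So the new mechanism inherits any instance-dependent error bound of the old one, evaluated on the queries that the adaptive adversary actually asks. In the worst case we obtain a characterization.

\begin{corollary}\label{cor:char}
Let $\delta\le\eps/50$ and $\beta\le1/3$. Consider the four models obtained by choosing static or dynamic data, and oblivious or adaptive adversaries. In each, the infimal worst-case error of $(\eps,\delta)$-DP mechanisms for $k$ online queries from $\cQ$, on datasets of unrestricted size and with failure probability $\beta$, lies between
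\[
\frac{\gamma_k^{\mathrm{on}}(\cQ)}{20\eps}\qquad\text{and}\qquad O(\Lambda^{7/2})\cdot\frac{\gamma_k^{\mathrm{on}}(\cQ)}{\eps}.
\]
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:dynamic} and its static version. For static data, the lower bound is Proposition~\ref{prop:extract} with $(\eps_0,\delta_0)=(\eps,\delta)$. A dynamic mechanism yields a static one for the datasets in Remark~\ref{rem:size}. To see this, reserve one update for each of the $52m$ possible copies of each element of $\cX'$, and insert that copy if it is present. Neighboring datasets then give streams that differ in one update.
\end{proof}

\begin{remark}[The benchmark must be online]\label{rem:offline}
Let $\cQ$ be the threshold queries on $\{1,\dots,2^k\}$. Any $k$ thresholds known in advance can be answered with polylogarithmic error by the binary tree mechanism. In contrast, $\gamma^{\mathrm{on}}_k(\cQ)\ge\sqrt k/2$, by a binary search like the one in~\cite{BSU}.

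Take an online Gram bound with diagonal entries at most $\gamma^2$, and let $G=\Gamma+\eta I$ for some $\eta>0$. The Cholesky decomposition gives $a^\top G^{-1}a=\sum_t(a_t-\mu_t)^2/\tau_t^2$, where $\tau_t^2\le\gamma^2+\eta$ and $\mu_t$ is determined by $q_{1:t}$ and $a_1,\dots,a_{t-1}$. Let $q_t$ bisect the current interval, and continue in a half on which $|q_t(x)-\mu_t|\ge1/2$. The surviving element $x$ satisfies $1\ge a_x^\top G^{-1}a_x\ge k/(4(\gamma^2+\eta))$. Now let $\eta\to0$.
\end{remark}

\section{Application (Inner Products and Kernel Densities)}\label{sec:app}

For many classes a Gram bound is explicit, and then the whole construction is efficient.

\begin{corollary}\label{cor:kernel}
Let data elements and queries be vectors of norm at most $1$ in a Hilbert space, with $q(x)=\langle q,x\rangle$. There is a CM that is $(\eps,\delta)$-DP w.r.t.\ $\fev$ against adaptive adversaries and, with probability at least $1-\beta$, answers $k$ adaptive queries with error $O(\Lambda^{7/2}/\eps)$ under any number of adaptive insertions and deletions. The $t$-th query takes one inner product with each stored element and each query so far, and $O(t^2\log k)$ further operations.
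\end{corollary}

\begin{proof}
Set $\Gamma_{st}=\langle q_s,q_t\rangle$. For every $w$ and $x$,
\[
(w\cdot a_x)^2=\Big\langle\sum_sw_sq_s,\ x\Big\rangle^2\le\Big\|\sum_sw_sq_s\Big\|^2=w^\top\Gamma w .
\]
So $\Gamma$ is an online Gram bound with diagonal entries at most $1$. Apply Proposition~\ref{prop:dynamic} with $\gamma_t=1$. Its proof does not use countability, and $\Gamma$ is continuous in the queries.
\end{proof}

Two special cases are worth recording.

\medskip\noindent\textbf{Kernel density queries.}
Let $\phi$ be a positive semidefinite kernel with $\phi(x,x)\le1$, such as the Gaussian or Laplacian kernel on $\R^d$. Applying Corollary~\ref{cor:kernel} in its feature space releases $\sum_xh(x)\phi(x,z)$ at $k$ adaptively chosen points $z$, using only kernel evaluations. The error $O(\Lambda^{7/2}/\eps)$ does not depend on the dimension, the bandwidth, or the size of the dataset. The earlier treatment of adaptive kernel queries in~\cite{WNM} uses a union bound over a net and depends polynomially on the dimension.

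\medskip\noindent\textbf{Second-moment queries.}
For data in the unit ball of $\R^d$ and unit vectors $u,u'$, the quantity $u^\top\big(\sum_xh(x)xx^\top\big)u'$ is a Frobenius inner product with a matrix of norm $1$. Hence $k$ adaptive queries of this form can be answered on fully dynamic data with error $O(\Lambda^{7/2}/\eps)$, whereas answering from one matrix with Gaussian noise allows an adaptive adversary to force error of order $\sqrt d$.

\end{document}
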